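\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}

\title{Query complexity, compressions and parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhelezov and P\'alv\"olgyi proved that, for $0<\epsilon\le 1$, a set $A\subset\Z^d$ with doubling $K$ contains at least $K^{-2/\epsilon}|A|$ points which can be told apart by $\epsilon\log_2|A|$ adaptive coordinate queries. We give a short self-contained proof with the same constants.

Coordinate compressions and one count of quadruples replace the Pr\'ekopa--Leindler inequality, the sumset theorem for quasicubes and Pl\"unnecke's inequality.
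\end{abstract}

\maketitle

\section*{Notation and preliminaries}

The sets $A,B,D,U,X,Y$ below are finite, and $X+Y:=\{x+y: x\in X,\ y\in Y\}$. The $i$th coordinate of $x\in\Z^d$ is written $x_i$. We allow $d=0$, in which case $\Z^d$ and $\{0,1\}^d$ are the same one-point set. For $d\ge1$ the \emph{slice} of $A\subset\Z^d$ at height $t\in\Z$ is
\[
A_t:=\{w\in\Z^{d-1}: (w,t)\in A\}.
\]

\section{Introduction}

\subsection{Small doubling and query complexity}

Suppose that $A\subset\Z^d$ satisfies $|A+A|\le K|A|$. The weak polynomial Freiman--Ruzsa conjecture, now a theorem \cite{GGMT,GMT}, says that a $K^{-O(1)}$ proportion of $A$ lies in an affine subspace of dimension $O(\log K)$. Before this was known, Zhelezov and P\'alv\"olgyi \cite{ZP} established a variant with explicit constants, which led them to a much shorter proof of the sum-product theorem of Bourgain and Chang \cite{BC}.

Their variant replaces dimension by the following quantity. An unknown point of a known set $X\subset\Z^d$ is to be identified. A query reveals one of its coordinates, and may be chosen in the light of the earlier answers. The \emph{coordinate query complexity} $q(X)$ is the least number of queries that always suffices. In particular, $q(X)=0$ for a singleton.

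\begin{Theorem}[Query-complexity PFR, \cite{ZP}]\label{thm:main}
Let $0<\epsilon\le1$, and let $A\subset\Z^d$ be a nonempty set with $|A+A|\le K|A|$. Then some $A'\subset A$ satisfies
\[
|A'|\ge K^{-2/\epsilon}|A|,\qquad q(A')\le\epsilon\log_2|A|.
\]
\end{Theorem}

The range of $\epsilon$ is discussed in Section~\ref{sec:range}. We obtain the theorem from a stronger statement with no parameter.

\begin{Theorem}[Logarithmic query complexity]\label{thm:log}
Let $A\subset\Z^d$ be a nonempty set with $|A+A|\le K|A|$. Then some $A'\subset A$ satisfies
\[
|A'|\ge K^{-2}|A|,\qquad q(A')\le 2\log_2K.
\]
\end{Theorem}

Statements of this form are known to follow from the method of \cite{ZP}; see \cite[Section 1]{GMT} and \cite{Green}. The contribution of this note is the proof.

\subsection{Earlier proofs}

The argument of \cite{ZP} has three parts.
\begin{enumerate}
\item The set $A$ is encoded as a tree, which is shown to have either a large shallow subtree or a large binary subtree.
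\item The leaves of a binary subtree form a subset $U$ of a \emph{quasicube}. A theorem of Matolcsi, Ruzsa, Shakan and Zhelezov \cite{MRSZ} then gives $|X+Y+U|\ge|U||X|^{1/2}|Y|^{1/2}$ for all $X,Y$.
\item Pl\"unnecke's inequality converts this into $|U|\le K^2$.
\end{enumerate}
The deep part is (2). Its streamlined proof in \cite{GMRSZ} derives a weighted discrete Pr\'ekopa--Leindler inequality from the continuous one, and then combines an induction on dimension with a splitting into residue classes. Green's lecture notes \cite{Green} give a simplified account of the same route. A different proof, with unspecified constants, is due to Green, Manners and Tao \cite{GMT}. It uses entropic Ruzsa calculus and an inverse theorem for very small Ruzsa distance.

We dispense with (2) and (3). We compress $A$ along each axis in turn, and count the points which land in $\{0,1\}^d$. This number adds up over two slices (Lemma~\ref{lm:slices}), which is the only property of binary subtrees that (1) requires. Since points of $\{0,1\}^d$ are distinct modulo $2$, one application of Cauchy--Schwarz bounds it by $K^2$ (Lemma~\ref{lm:parity}). No other result is assumed.

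Several ingredients have earlier sources. Compressions of sumsets go back to Freiman and to Bollob\'as and Leader \cite{BL}, and we use them as Green and Tao do in \cite{GT}. That paper also shows that a set containing a whole $d$-dimensional cube has doubling at least $2^{d/2}$, by means of the Brunn--Minkowski and Pl\"unnecke inequalities. The inequality in Lemma~\ref{lm:parity} is a special case of the results of \cite{MRSZ}, here given a direct proof. Reduction modulo $2$, including in combination with Cauchy--Schwarz, was applied to sets of small doubling by Manners \cite{Manners}. Finally, Lemma~\ref{lm:induction} is the dichotomy (1) of \cite{ZP}, adapted to our count. Its short induction follows the form which I recall from \cite{Green}, and I claim no novelty for it.

\subsection{The range of $\epsilon$}\label{sec:range}

In \cite{ZP} the theorem is printed for all $\epsilon>0$. However, the tree lemma used there assumes $\epsilon\le1$, so Theorem~\ref{thm:main} is exactly what that paper proves. Some restriction is necessary.

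\begin{Proposition}
The statement of Theorem~\ref{thm:main} is false for every $\epsilon>2$.
\end{Proposition}

\begin{proof}
Let $A$ be the standard basis of $\Z^n$, so that $K=n$ is admissible. A query answered by $0$ excludes at most one point of $A$. Hence $q(A')\ge|A'|-1$ for all $A'\subset A$, and a subset with $q(A')\le\epsilon\log_2n$ has at most $1+\epsilon\log_2 n$ points. For large $n$ this is less than $K^{-2/\epsilon}|A|=n^{1-2/\epsilon}$.
\end{proof}

For $1<\epsilon\le2$ the printed statement is proved neither in \cite{ZP} nor here. For every $\epsilon>1$, the case $\epsilon=1$ still supplies a subset of size at least $K^{-2}|A|$.

\section{Proof of Theorem~\ref{thm:main}}

We first check that Theorem~\ref{thm:log} suffices. If $\epsilon\log_2|A|\ge2\log_2K$, the subset it provides has the required complexity. It also has the required size, because $K\ge1$ and $\epsilon\le1$ give $K^{-2}\ge K^{-2/\epsilon}$. If $\epsilon\log_2|A|<2\log_2K$, then $K^{-2/\epsilon}|A|<1$, and any single point of $A$ will do. \qed

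\section{Background on compressions}

\begin{Definition}[Compression]
Let $A\subset\Z^d$ and $1\le i\le d$. On each line parallel to the $i$th axis, replace the $\ell$ points of $A$ by the points of that line with $i$th coordinate $0,1,\dots,\ell-1$. Call the resulting set $C_iA$. Put
\[
A^*:=C_d\cdots C_2C_1A,\qquad b(A):=|A^*\cap\{0,1\}^d|,
\]
where $C_1$ is applied first, and $A^*=A$ if $d=0$.
\end{Definition}

\begin{lemma}[Compression does not increase doubling]\label{lm:compress}
We have $|A^*|=|A|$ and $|A^*+A^*|\le|A+A|$.
\end{lemma}

\begin{proof}
Each $C_i$ preserves cardinality, so it is enough to show that
\[
C_iA+C_iA\subset C_i(A+A).
\]
Let $x,y\in C_iA$. The lines through $x$ and $y$ parallel to the $i$th axis contain at least $x_i+1$ and $y_i+1$ points of $A$, respectively. Nonempty finite sets $P,Q\subset\Z$ have at least $|P|+|Q|-1$ sums, since $\min P+Q$ and $P+\max Q$ share just one element. So the parallel line through $x+y$ contains at least $x_i+y_i+1$ points of $A+A$. This means that $x+y\in C_i(A+A)$.
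\end{proof}

\begin{lemma}[Two slices add up]\label{lm:slices}
Let $d\ge1$ and $s\ne t$. Then
\[
b(A)\ge b(A_s)+b(A_t),
\]
where either slice may be empty.
\end{lemma}

\begin{proof}
The maps $C_1,\dots,C_{d-1}$ act within slices, and turn $A_s$ and $A_t$ into $(A_s)^*$ and $(A_t)^*$. Now apply $C_d$, and consider a point $w\in\{0,1\}^{d-1}$. If $w$ lies in at least one of $(A_s)^*$ and $(A_t)^*$, then $(w,0)\in A^*$. If it lies in both, then $(w,1)\in A^*$ as well. Summing over $w$ gives the claim.
\end{proof}

\section{Doubling and the unit cube}

\begin{lemma}[Parity count]\label{lm:parity}
Let $D\subset\Z^d$ be a nonempty set with $|D+D|\le K|D|$, and let $U:=D\cap\{0,1\}^d$. Then $|U|\le K^2$.
\end{lemma}

\begin{proof}
Assume that $U$ is nonempty. Let $E$ be the number of solutions of
\[
x+u=y+v,\qquad x,y\in D,\quad u,v\in U.
\]
The $|D||U|$ sums $x+u$ all lie in $D+D$, so Cauchy--Schwarz gives
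\[
E\ge\frac{|D|^2|U|^2}{|D+D|}.
\]
On the other hand, every solution satisfies
\[
(x+y)+u=2y+v.
\]
Thus $y$ and $v$ are the coordinatewise quotient and remainder of $(x+y)+u$ on division by $2$. The pair $(x+y,u)$ therefore determines $y$ and $v$, and then $x$. It follows that
\[
E\le|D+D||U|.
\]
Comparing the two bounds, we get $|U|\le|D+D|^2/|D|^2\le K^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:log}}

\subsection{Choosing the subset}

\begin{lemma}\label{lm:induction}
Every nonempty $A\subset\Z^d$ has a subset $A'$ with
\[
|A|\le b(A)|A'|,\qquad 2^{q(A')}\le b(A).
\]
\end{lemma}

\begin{proof}
We induct on $d$. For $d=0$ take $A'=A$. For $d\ge1$, list the nonempty slices of $A$ as $A_{t_1},\dots,A_{t_m}$, in such a way that the numbers $b_j:=b(A_{t_j})$ satisfy $b_1\ge\dots\ge b_m$. By induction there are sets $B_j\subset A_{t_j}\times\{t_j\}\subset A$ with
\[
|A_{t_j}|\le b_j|B_j|,\qquad 2^{q(B_j)}\le b_j.
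\]
Lemma~\ref{lm:slices} gives $b_1\le b(A)$, so for $m=1$ we may take $A'=B_1$.

For $m\ge2$ the same lemma gives $b_1+b_2\le b(A)$. Put $B:=B_2\cup\dots\cup B_m$. To identify a point of $B$, query its last coordinate and then follow the strategy for the relevant $B_j$. Hence
\[
2^{q(B)}\le2b_2\le b(A),\qquad 2^{q(B_1)}\le b_1\le b(A).
\]
Let $A'$ be the larger of $B_1$ and $B$. Then
\[
|A|\le\sum_{j=1}^m b_j|B_j|\le b_1|B_1|+b_2|B|\le(b_1+b_2)|A'|\le b(A)|A'|.\qedhere
\]
\end{proof}

\subsection{Concluding the proof}

Let $|A+A|\le K|A|$. By Lemma~\ref{lm:compress} we have $|A^*+A^*|\le K|A^*|$, so Lemma~\ref{lm:parity} with $D=A^*$ gives $b(A)\le K^2$. The subset $A'$ from Lemma~\ref{lm:induction} then satisfies $|A'|\ge K^{-2}|A|$ and $q(A')\le2\log_2K$. \qed

\end{document}
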